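\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\newcommand{\Cm}{\mathcal{C}_{\mathrm{mon}}}
\newcommand{\Cs}{\mathcal{C}_{\mathrm{sub}}}
\newcommand{\Vp}{\mathcal{V}_{\ge 0}}
\newcommand{\E}{\mathbb{E}}

\title{How Stable Can a Monotonic Solution Be?\\ Efficient Extensions and the Approximate Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Young's theorem states that no solution for TU-games is coalitionally monotonic and always selects from the core. This paper asks how far from the core a monotonic solution must be, and finds opposite answers for sharing a cost and sharing a surplus. For nondecreasing cost games, we construct a monotonic solution that respects every core constraint and recovers more than half of the cost of every balanced game. A monotonicity-preserving efficient extension operator turns it into an efficient solution that charges no coalition more than twice its stand-alone cost, whatever the number of players. For surplus games, no constant factor is possible. With enough players, every efficient monotonic solution gives at most $1\%$ of the total to some coalition that could secure $99\%$ on its own, in some totally balanced game. If every productive coalition needs one of $k$ key players, the best factor that holds for all population sizes is exactly $k$. For subadditive cost games, the best factor is of order $\log n$, up to a factor $\log\log n$.
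\end{abstract}

\section{Introduction}
\subsection{Motivation and overview}

A rule for dividing the proceeds of a joint venture faces two incentive problems. No group should prefer to leave, and no participant should be penalized for making a group more productive. In cooperative games with transferable utility (TU-games), the first requirement is membership in the core. The second is coalitional monotonicity, which goes back to the discussion of joint cost allocation by \citet{shubik}. \citet{young} proved that an efficient solution cannot satisfy both. The nucleolus is stable but not monotonic, and the Shapley value is monotonic but not stable.

Young's theorem does not say how serious the conflict is. If a monotonic solution could always come close to the core, a modest cost of leaving would remove the problem. If every monotonic solution sometimes deprives a coalition of nearly all its worth, one of the two principles must be abandoned. The known counterexamples have four or five players and do not distinguish these cases.

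This paper distinguishes them. Our starting point is the proposal of \citet{fkn} to begin with a desirable but inefficient solution and to repair it with an \emph{efficient extension operator}. They leave open which axioms survive such a repair, and how a solution can be extended toward the core. We study the two questions together. Define the \emph{price of monotonicity} of a class of games as the smallest factor by which the core constraints must be relaxed to admit an efficient and coalitionally monotonic solution. Table~\ref{tab} collects our bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Class of $n$-player games & Lower bound & Upper bound\\
\midrule
Nondecreasing cost games ($n\ge4$) & $24/23$ & $2-1/n$\\
Subadditive cost games & $\Omega(\log n/\log\log n)$ & $1+\ln n$\\
Surplus games with $k$ key players & $k-o(1)$ as $n\to\infty$ & $k$\\
Nonnegative surplus games & $\Omega(\log n/\log\log n)$ & $1+\sqrt n$\\
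\bottomrule
\end{tabular}
\caption{The price of monotonicity.}\label{tab}
\end{table}

The main positive result (Theorem~\ref{thm:cost}) concerns nondecreasing cost games. Give each player an independent weight, uniform on $[0,1]$. Collect as much weighted revenue as the core constraints allow, and average the resulting charges over the weights. This solution is exactly monotonic and exactly stable, and it recovers more than half of the cost of a balanced game. Its efficient extension is within a factor of two of the core. On the same class, the Shapley value can miss the core by a factor that grows logarithmically with $n$.

The main negative result (Theorem~\ref{thm:key} and Corollary~\ref{cor:young}) concerns surplus games. Here Young's theorem holds in an extreme form: some coalition can secure almost everything and receives almost nothing. The games involved are totally balanced, so every subgame has a nonempty core, and no axiom other than efficiency and monotonicity is imposed. We also identify a parameter that determines the price exactly. If every productive coalition contains one of $k$ key players, the factor $k$ is attainable, and in large populations no smaller factor is.

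\subsection{Related literature}

\citet{young} proved the impossibility for five or more players, and \citet{hc} extended it to four. \citet{ir} obtain related impossibilities for set-valued solutions. The positive results that we know of keep exact core selection and give up something else. Some restrict the domain, to convex games \citep{shapley71}, to games with a veto player \citep{af}, or to a class containing the games with large cores \citep{dietz}. Others weaken monotonicity \citep{zhou}. To our knowledge, it was not known whether coalitional monotonicity is compatible with a constant-factor approximation of the core.

Multiplicative approximate cores were introduced by \citet{fk}, and the subsidy needed for stability is studied by \citet{bachrach}. That literature is mostly concerned with empty cores, whereas our losses arise from monotonicity alone. Two papers are closer in spirit. \citet{ky} relax the core to obtain Lipschitz continuity. \citet{imm} bound the fraction of the cost recoverable under cross-monotonicity, a different axiom that compares populations. Our lower bounds share their idea of averaging over symmetric instances.

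Several ingredients of our solutions have precedents. Averaging the maximizers of random linear objectives is the construction behind the Steiner point of a convex set. Averaging a gradient over the unit cube gives the Banzhaf value when applied to the multilinear extension of \citet{owen}. Our extension operator has the form of a familiar recursion for the Shapley value \citep[see][]{mo}, and it uses a randomly chosen residual claimant, as does the mechanism of \citet{faltings}. Our solution for subadditive games uses the parametric minimization of \citet{fujishige}, which describes the egalitarian solution of \citet{dr} for submodular costs.

Section~\ref{sec:prelim} sets up the model, and Section~\ref{sec:op} defines the operator. Sections~\ref{sec:cost} and~\ref{sec:surplus} treat cost games and surplus games. Section~\ref{sec:disc} discusses what remains open, and Section~\ref{sec:concl} concludes. The proofs of our theorems are in the Appendices.

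\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$ with $n\ge2$. A game is a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. We write $v$ when the numbers are worths (a \emph{surplus game}) and $c$ when they are costs (a \emph{cost game}). For $x\in\mathbb R^n$, put $x(S)=\sum_{i\in S}x_i$.

The core of a surplus game consists of all $x$ with $x(N)=v(N)$ and $x(S)\ge v(S)$ for every $S$. For a cost game, the inequalities are reversed. A game is \emph{balanced} if its core is nonempty, and \emph{totally balanced} if its restriction to each coalition is balanced. We consider three domains.
\begin{itemize}
\item $\Cm$ consists of the cost games with $c(S)\le c(T)$ whenever $S\subseteq T$.
\item $\Cs$ consists of the nonnegative cost games with $c(S\cup T)\le c(S)+c(T)$ for all $S$ and $T$, disjoint or not.
\item $\Vp$ consists of the nonnegative surplus games.
\end{itemize}

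A solution on a domain $\mathcal W$ is a map $\varphi:\mathcal W\to\mathbb R^n$. We write $\varphi_S(v)=\sum_{i\in S}\varphi_i(v)$. For a permutation $\pi$ of $N$, the game $\pi v$ is given by $\pi v(\pi S)=v(S)$. We write $v\preceq_i w$ if $v(S)\le w(S)$ for all $S\ni i$ and $v(S)=w(S)$ for all $S\not\ni i$. The first three axioms below read the same for costs and for worths.

\begin{itemize}
\item[] \textbf{Efficiency (E):} $\varphi_N(v)=v(N)$ for all $v\in\mathcal W$.

\item[] \textbf{Anonymity (A):} $\varphi_{\pi(i)}(\pi v)=\varphi_i(v)$ for all $v\in\mathcal W$, all $\pi$, and all $i$.

\item[] \textbf{Coalitional monotonicity (CM):} For all $v,w\in\mathcal W$ and all $i$, if $v\preceq_i w$, then $\varphi_i(v)\le\varphi_i(w)$.\footnote{Young's definition changes one coalition at a time, so it is implied by (CM). Appendix~\ref{app:one} shows that our impossibility theorems also hold under his definition.}

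\item[] \textbf{$\alpha$-stability ($\alpha$-ST):} For every balanced game in $\mathcal W$ and every $S$, we have $\varphi_S(c)\le\alpha\, c(S)$ in the case of costs, and $\varphi_S(v)\ge v(S)/\alpha$ in the case of worths.
\end{itemize}

The \emph{price of monotonicity} of $\mathcal W$ is the infimum of all $\alpha\ge1$ for which some solution on $\mathcal W$ satisfies (E), (CM), and ($\alpha$-ST). The classical result concerns $\alpha=1$.

\begin{theorem}[\citealp{young,hc}]
If $n\ge4$, no solution on the balanced games satisfies (CM) and always selects from the core.
\end{theorem}

\section{A monotonic efficient extension operator}\label{sec:op}

Following \citet{fkn}, an efficient extension operator maps each solution $f$ to an efficient solution. They characterize the egalitarian and the proportional operator,
\[
ESS_i(f)(v)=f_i(v)+\frac{v(N)-f_N(v)}{n},\qquad PS_i(f)(v)=\frac{f_i(v)}{f_N(v)}\,v(N).
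\]
Neither operator preserves monotonicity in general.

\begin{example}
Let $n=2$ and $f(v)=(1,v(N)^2)$ on $\Vp$. Then $f$ satisfies (CM). When $v(N)$ rises from $1$ to $2$, the payoff of player $1$ falls from $1/2$ to $-1/2$ under $ESS(f)$, and from $1/2$ to $2/5$ under $PS(f)$.
\end{example}

The difficulty is that an improvement involving player $i$ may also raise the benchmark payoffs of the others, and $i$ then helps to pay for them. We avoid this by computing those payoffs in a game from which $i$ is absent. For $j\in N$, let $v^{-j}(S)=v(S\setminus\{j\})$.

\begin{definition}
The \emph{residual claimant operator} is $\Psi=\frac1n\sum_{j\in N}\Psi^j$, where
\[
\Psi^j_i(f)(v)=f_i(v^{-j})\quad(i\ne j),\qquad \Psi^j_j(f)(v)=v(N)-f_{N\setminus\{j\}}(v^{-j}).
\]
\end{definition}

Thus each player bears the residual with probability $1/n$. The three domains of Section~\ref{sec:prelim} are closed under permutations and under $v\mapsto v^{-j}$, so $\Psi$ is defined on each of them.

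\begin{lemma}\label{lem:op}
For every $f$, the solution $\Psi(f)$ satisfies (E). If $f$ satisfies (CM) or (A), so does $\Psi(f)$.
\end{lemma}

\begin{proof}
Each $\Psi^j(f)$ is efficient. Let $v\preceq_i w$. If $j\ne i$, then $v^{-j}\preceq_i w^{-j}$, so (CM) for $f$ gives $\Psi_i^j(f)(v)\le\Psi_i^j(f)(w)$. If $j=i$, the same inequality holds because $v^{-i}=w^{-i}$ and $v(N)\le w(N)$. Anonymity follows from $(\pi v)^{-\pi(j)}=\pi(v^{-j})$.
\end{proof}

\section{Monotonic solutions for cost games}\label{sec:cost}

\subsection{Nondecreasing costs}

For $c\in\Cm$, the charges to which no coalition can object form the polytope
\[
P(c)=\{x\in\mathbb R^n_+\mid x(S)\le c(S)\text{ for all }S\subseteq N\}.
\]
Let $\mu(c)=\max_{x\in P(c)}x(N)$. Every core element satisfies $x_i\ge c(N)-c(N\setminus\{i\})\ge0$. Hence $\mu(c)=c(N)$ when $c$ is balanced.

\begin{definition}
For almost every $r\in[0,1]^n$, the function $x\mapsto r\cdot x$ has a unique maximizer $z^c(r)$ on $P(c)$. The \emph{random weight solution} is
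\[
\beta(c)=\int_{[0,1]^n}z^c(r)\,dr.
\]
\end{definition}

If $c$ is submodular, the greedy algorithm shows that $z^c(r)$ is the vector of marginal costs in decreasing order of weight. In that case $\beta(c)$ is the Shapley value. On other games the two solutions can differ greatly.

\begin{theorem}\label{thm:cost}
\begin{itemize}
\item[(1)] The solution $\beta$ satisfies (A) and (CM) on $\Cm$. For every $c\in\Cm$,
\[
\beta(c)\in P(c)\qquad\text{and}\qquad\beta_N(c)\ge\frac{n+1}{2n}\,\mu(c).
\]
\item[(2)] Let $\lambda=2(n-1)/n$. The solution $\Psi(\lambda\beta)$ satisfies (E), (A), (CM), and $((2-1/n)$-ST$)$ on $\Cm$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:cost}, and its main idea is short. An individual maximizer $z^c(r)$ need not be monotonic in $c$. However, it is the gradient of the optimal value $h_c(r)$. Integrating over the weight of player $i$ therefore gives
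\[
\int_0^1 z_i^c(r)\,dr_i=h_c(1,r_{-i})-h_c(0,r_{-i}).
\]
The first term rises with the cost of every coalition. The second does not depend on the coalitions containing $i$. So the average is monotonic. The factor of two is the cost of letting the weights range all the way down to zero.

The next two examples show that the Shapley value has no constant guarantee, and that no solution has a guarantee arbitrarily close to one.

\begin{example}\label{ex:shapley}
Partition the players into sets $A_l$ and $J_l$, $l=1,\dots,L$, each of size $2^{L-l}$, so that $n<2^{L+1}$. Let
\[
c(S)=\max_l\big(l\cdot\mathbf 1[S\cap A_l\ne\emptyset]+\mathbf 1[S\cap J_l\ne\emptyset]\big).
\]
This game is nondecreasing and subadditive. Charging $L$ to $A_L$ and $1$ to $J_L$ is a core allocation, and $J=\bigcup_lJ_l$ has cost $1$.

Order the players at random, and look at the first two members of $\bigcup_{m\ge l}(A_m\cup J_m)$. With probability at least $1/16$, the first is in $A_l$ and the second is in $J_l$. The second then raises the cost from $l$ to $l+1$. All marginal costs are nonnegative, so the Shapley value charges $J$ at least $L/16$.
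\end{example}

\begin{example}\label{ex:four}
This adapts the four-player argument of \citet{hc}. Let $I=\{1,2,3,4\}$ and
\[
c(S)=2|S\cap I|-\min\{|S\cap\{1,2\}|,\,|S\cap\{3,4\}|\}.
\]
Obtain $c'$ by lowering the cost from $5$ to $4$ whenever $S\cap I=\{1,2,3\}$. Both games are nondecreasing and have $(1,1,2,2,0,\dots,0)$ in their core.

Suppose that $\varphi$ satisfies (E), (CM), and ($\alpha$-ST), and put $x=\varphi(c')$. Players outside $I$ pay at most zero, so $x(I)\ge6$. Adding the constraints for $\{1,2,3\}$, $\{1,4\}$, and $\{2,4\}$ gives $2x(I)-x_3\le10\alpha$. Since $c'\preceq_3c$, we obtain $\varphi_3(c)\ge12-10\alpha$. The same argument applies to each member of $I$. Hence $4(12-10\alpha)\le6\alpha$, that is, $\alpha\ge24/23$.
\end{example}

\subsection{Subadditive costs}

Adding a participant sometimes lowers the total cost, for instance when the newcomer owns a useful facility. The constant bound does not survive in this case. We first describe a solution that is nearly optimal here.

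Let $c\in\Cs$ and $\theta>0$. Consider the problem of minimizing $c(D)+\theta|N\setminus D|$ over $D\subseteq N$: a group $D$ is served jointly, and everyone else uses an outside option at price $\theta$. Let $q_i^c(\theta)$ be the fraction of the minimizers that do not contain $i$. Define
\[
\eta_i(c)=\int_0^\infty q_i^c(\theta)\,d\theta,
\]
and let $H_m=1+1/2+\dots+1/m$.

\begin{theorem}\label{thm:sub}
\begin{itemize}
\item[(1)] The solution $\eta$ satisfies (E), (A), and (CM) on $\Cs$. For every $c\in\Cs$, balanced or not, and every nonempty $S$, we have $0\le\eta_S(c)\le H_{|S|}\,c(S)$.
\item[(2)] Let $b\ge16$ be an integer, $d=\lceil32\ln b\rceil$, and $n\ge2^{db}b^d$. If a solution on the totally balanced games in $\Cs$ satisfies (E), (CM), and ($\alpha$-ST), then $\alpha\ge b/18$.
\end{itemize}
Hence the price of monotonicity of $\Cs$ lies between $\Omega(\log n/\log\log n)$ and $H_n$.
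\end{theorem}

The factor $H_n$ is available even when the core is empty. Part (2) therefore says that, under monotonicity, nonempty cores improve on this factor by at most $O(\log\log n)$.

\section{Monotonic solutions for surplus games}\label{sec:surplus}

\subsection{Games with key players}

A \emph{key set} of $v\in\Vp$ is a coalition $Q$ such that $v(S)=0$ whenever $S\cap Q=\emptyset$. Examples are the sellers in a market and the owners of an indispensable technology. Let $\mathcal V_k$ consist of the games in $\Vp$ that have a key set of size $k$. Thus $\mathcal V_1$ is the class of nonnegative games with a veto player.

\begin{theorem}\label{thm:key}
\begin{itemize}
\item[(1)] Let $f_i(v)$ be the number of key sets of size $k$ that contain $i$. Then $PS(f)$ satisfies (E), (A), (CM), and ($k$-ST) on $\mathcal V_k$.
\item[(2)] Let $k\ge2$, $0<\varepsilon\le1/2$, and $n\ge\lceil k/\varepsilon\rceil^{9k}$. Let $\varphi$ satisfy (E) and (CM) on the totally balanced games in $\mathcal V_k$. Then there are such a game $v$ and a coalition $S$ with
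\[
v(S)\ge(1-\varepsilon)\,v(N)>0\qquad\text{and}\qquad\varphi_S(v)\le\Big(\frac1k+\varepsilon\Big)v(N).
\]
\end{itemize}
Hence the price of monotonicity of $\mathcal V_k$ is at most $k$ and converges to $k$ as $n\to\infty$.
\end{theorem}

The solution in (1) draws a key set at random and divides $v(N)$ equally within it. It ignores almost everything about the game. By (2), no use of the remaining information improves its guarantee in large populations.

The idea behind (2) is as follows; the details are in Appendix~\ref{app:surplus}. We build a game with a team $A$ of $K$ players, each of whom has many potential substitutes. Every productive coalition contains nearly all of $A$, so dividing the total within $A$ is nearly stable. Yet for each $i\in A$, we can raise the worths of coalitions containing $i$ until $i$ becomes indistinguishable from his substitutes. Monotonicity then forces $A$ to receive almost nothing. Finally, $A$ can produce together with any one of $k$ disjoint groups of outsiders, and one of these groups receives at most $1/k$ of the total.

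The difficulty is to make all of these comparisons while every productive coalition remains worth almost $v(N)$. We do so by arranging the possible teams in a tree, in which neighboring teams differ by one substitution. The $k$ groups of outsiders are the players who enter at distances $1,\dots,k$ from $A$.

\subsection{General surplus games}

Setting $\varepsilon=1/k$ in Theorem~\ref{thm:key} gives the following strengthening of Young's theorem.

\begin{corollary}\label{cor:young}
Let $k\ge2$ and $n\ge k^{18k}$. For every solution that satisfies (E) and (CM) on the nonnegative totally balanced games, there are such a game $v$ and a coalition $S$ with
\[
v(S)\ge\Big(1-\frac1k\Big)v(N)>0\qquad\text{and}\qquad\varphi_S(v)\le\frac2k\,v(N).
\]
In particular, the price of monotonicity of $\Vp$ is $\Omega(\log n/\log\log n)$.
\end{corollary}

The corollary also rules out additive approximations. No monotonic efficient solution keeps all excesses $v(S)-\varphi_S(v)$ below a fixed fraction of $v(N)$ smaller than one, uniformly in $n$.

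The random weight solution has a counterpart for surplus games. For $v\in\Vp$, let
\[
U(v)=\{x\in\mathbb R^n_+\mid x(S)\ge v(S)\text{ for all }S\subseteq N\}.
\]
Let $\bar z^v(r)$ minimize $r\cdot x$ on $U(v)$; it is unique for almost every $r\in[0,1]^n$. Define $\bar\beta(v)=\int_{[0,1]^n}\bar z^v(r)\,dr$.

\begin{theorem}\label{thm:sqrt}
Let $\lambda=1+\sqrt n$. The solution $\Psi(\bar\beta/\lambda)$ satisfies (E), (A), (CM), and ($\lambda$-ST) on $\Vp$.
\end{theorem}

\section{Discussions}\label{sec:disc}

\subsection{Why costs and surpluses differ}

The solutions $\beta$ and $\bar\beta$ are monotonic for the same reason, but their inefficiencies are very different. In a cost game, a player with a low weight tends to be undercharged, and at most his own share is lost. In a surplus game, a player with a low weight is a cheap way to satisfy every coalition containing him. He may then be paid far more than his share. Corollary~\ref{cor:young} shows that the resulting asymmetry is not an artifact of this construction.

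\subsection{Rebates}

The efficient solution of Theorem~\ref{thm:cost}(2) overcollects from the others and refunds the excess to the residual claimant. A net charge can therefore be negative, although it is never below $-c(N)/n$. The solution $\beta$ itself is nonnegative. We do not know whether a constant factor is compatible with both efficiency and nonnegativity.

\subsection{Remaining gaps}

For nondecreasing costs, we have not determined the best constant between $24/23$ and $2$. For subadditive costs, a factor $\log\log n$ separates the bounds. For general surplus games the gap is much wider: the price is unbounded, but we do not know whether it grows polynomially in $n$. Our lower bounds also require very large populations, and they say little about small games.

\section{Concluding remarks}\label{sec:concl}

The conflict between monotonicity and the core has no single magnitude. For nondecreasing costs it can be confined to a factor of two, by constructing a stable and monotonic solution first and restoring efficiency afterwards. For surpluses it is unbounded, and it is governed exactly by the number of key players. In the second case the limitation applies to every efficient solution, so no choice of benchmark or of extension operator can remove it.

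\appendix
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Proofs in Section~\ref{sec:cost}}\label{app:cost}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
(1) Anonymity is clear, and $\beta(c)\in P(c)$ by convexity. Let $h_c(r)=\max_{x\in P(c)}r\cdot x$. This is a maximum of finitely many linear functions, and $\nabla h_c=z^c$ almost everywhere. By Fubini's theorem,
\begin{equation}\label{eq:diff}
\beta_i(c)=\int_{[0,1]^{n-1}}\big(h_c(1,r_{-i})-h_c(0,r_{-i})\big)\,dr_{-i}.
\end{equation}

Let $c\preceq_ic'$. Then $P(c)\subseteq P(c')$, so $h_c\le h_{c'}$. Conversely, take $x\in P(c')$ and replace $x_i$ by zero. The resulting vector $\tilde x$ satisfies, for every $S$,
\[
\tilde x(S)=x(S\setminus\{i\})\le c'(S\setminus\{i\})=c(S\setminus\{i\})\le c(S).
\]
Thus $\tilde x\in P(c)$, and $h_c(0,r_{-i})=h_{c'}(0,r_{-i})$. Now (CM) follows from \eqref{eq:diff}.

For the total, we prove a slightly more general bound. Suppose that all vectors of $P(c)$ vanish outside a set $T$ of $t\ge1$ players. Take $x^*\in P(c)$ with $x^*(N)=\mu(c)$, and put $m(r)=\max_{j\in T}r_j$. Then
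\[
m(r)\sum_{j\in N}z_j^c(r)\ \ge\ r\cdot z^c(r)\ \ge\ r\cdot x^*.
\]
For $j\in T$ and uniformly distributed $r$, the ratio $r_j/m(r)$ equals $1$ with probability $1/t$ and is otherwise uniform on $[0,1]$. Its mean is $(t+1)/(2t)$. Dividing by $m(r)$ and integrating gives
\begin{equation}\label{eq:half}
\beta_N(c)\ge\frac{t+1}{2t}\,\mu(c).
\end{equation}
The choice $T=N$ completes the proof of (1).

(2) Lemma~\ref{lem:op} gives (E), (A), and (CM). Let $c$ be balanced, with core element $x^*\ge0$, and fix $j$. Every vector of $P(c^{-j})$ vanishes at $j$. Moreover, replacing $x_j^*$ by zero gives a vector of $P(c^{-j})$. So \eqref{eq:half} with $t=n-1$ yields
\[
\lambda\,\beta_{N\setminus\{j\}}(c^{-j})\ge\mu(c^{-j})\ge c(N)-x_j^*.
\]
Hence the residual claimant pays $\Psi_j^j(\lambda\beta)(c)\le x_j^*$. The other members of a coalition $S$ together pay at most $\lambda c(S\setminus\{j\})\le\lambda c(S)$. Averaging over $j$, the coalition pays at most
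\[
\lambda c(S)+\frac{x^*(S)}n\le\Big(2-\frac1n\Big)c(S).
\]
Finally, a residual claimant pays at least $c(N)-\lambda c(N)\ge-c(N)$, and all other charges are nonnegative. This gives the bound $-c(N)/n$ stated in Section~\ref{sec:disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}(1)]
Anonymity and nonnegativity are clear. Let $F(\theta)=\min_D\big(c(D)+\theta|N\setminus D|\big)$. This function is continuous and piecewise linear, with $F(0)=0$. For $\theta>c(N)$, the only minimizer is $N$, so $F(\theta)=c(N)$. At all but finitely many $\theta$, every minimizer has $|N\setminus D|=F'(\theta)$, so $\sum_iq_i^c(\theta)=F'(\theta)$. Integration gives (E).

Let $c\preceq_ic'$ and suppose that $q_i^c(\theta)>0$. Some minimizer for $c$ omits $i$, so the minimum is the same for $c$ and $c'$. The minimizers omitting $i$ are then the same for both games. Every minimizer for $c'$ that contains $i$ is also a minimizer for $c$. Hence $q_i^{c'}(\theta)\ge q_i^c(\theta)$. This inequality is trivial when $q_i^c(\theta)=0$, and (CM) follows.

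Finally, comparing a minimizer $D$ with $D\cup S$ gives
\[
\theta\,|S\setminus D|\le c(D\cup S)-c(D)\le c(S).
\]
Thus $\sum_{i\in S}q_i^c(\theta)\le\sum_{m=1}^{|S|}\mathbf 1[\theta\le c(S)/m]$. Integration gives $\eta_S(c)\le H_{|S|}c(S)$.
\end{proof}

We use the inequality of \citet{hoeffding}: a sum of $d$ independent $\{0,1\}$-valued variables exceeds its mean by $td$ or more with probability at most $e^{-2t^2d}$. The same bound holds for falling short of the mean.

\begin{proof}[Proof of Theorem~\ref{thm:sub}(2)]
\emph{Step 1: The games.} Let $I$ be a set of $db$ coordinates, divided into $d$ blocks of size $b$. Let $\mathcal J$ be the family of subsets of $I$ that contain exactly one coordinate from each block. Identify $N_0=\{0,1\}^I\times\mathcal J$ with a subset of $N$. For $T\subseteq N$, put
\[
\kappa(T)=\max_{a\in\{0,1\}^I}\frac{|\{J\mid(a,J)\in T\}|}{|\mathcal J|}.
\]
For $s\in I$, let $Z_s=\{(a,J)\mid s\in J\}$. Given $y\in\{0,1\}^I$, call $T$ an \emph{$s$-set at $y$} if
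\[
Z_s\subseteq T\subseteq Z_s\cup\{(a,J)\mid a_s\ne y_s\}.
\]
For $O\subseteq I$ and $R\subseteq N$, let $c_{y,O}(R)$ be the maximum of $x(R)$ over $x\in\mathbb R_+^R$ subject to
\begin{itemize}
\item $x(T)\le\kappa(T)$ for every $T\subseteq R$, and
\item $x(T)\le1/b$ for every $T\subseteq R$ that is an $s$-set at $y$ for some $s\notin O$.
\end{itemize}
Write $c_y=c_{y,\emptyset}$.

A feasible vector for $R$ restricts to a feasible vector for each subset of $R$. Hence $c_{y,O}$ is subadditive, and a maximizer for $R$ lies in the core of the subgame on $R$. So these games are totally balanced members of $\Cs$. Clearly $c_{y,O}\le\kappa$, and $c_y(T)\le1/b$ for every $s$-set $T$ at $y$. The uniform probability vector on $\{y\}\times\mathcal J$ is feasible for $N$, so $c_{y,O}(N)=1$.

The game $c_{y,J}$ does not depend on the coordinates of $y$ in $J$. Also, for $s\in J$, every $s$-set contains the player $(a,J)$. Therefore
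\begin{equation}\label{eq:open}
c_y\preceq_{(a,J)}c_{y,J}\qquad\text{for every }(a,J)\in N_0.
\end{equation}

Let $\varphi$ satisfy the axioms, and put $x^y=\varphi(c_y)$. Players outside $N_0$ have cost zero and so pay at most zero. Thus $x^y(N_0)\ge1$. Divide the players $(a,J)\in N_0$ with a positive charge into three classes:
\begin{itemize}
\item $X_1^y$ contains those for whom $a$ and $y$ differ in more than $db/8$ coordinates;
\item $X_2^y$ contains the remaining ones for whom $a$ and $y$ differ in more than $d/4$ coordinates of $J$;
\item $X_3^y$ contains all the others.
\end{itemize}

\emph{Step 2: The first class.} For $s\in I$, let $B_s$ consist of the players $(a,J)\in X_1^y$ with $s\notin J$ and $a_s\ne y_s$. The disjoint union $Z_s\cup B_s$ is an $s$-set at $y$, so $x^y(Z_s)+x^y(B_s)\le\alpha/b$. Each player of $N_0$ lies in exactly $d$ of the sets $Z_s$, so $\sum_sx^y(Z_s)\ge0$. Summing over $s$ therefore gives $\sum_sx^y(B_s)\le\alpha d$. Each member of $X_1^y$ lies in at least $db/8-d\ge db/16$ of the sets $B_s$. Hence $x^y(X_1^y)\le16\alpha/b$.

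\emph{Step 3: The second class.} Fix $a$ that differs from $y$ in at most $db/8$ coordinates, and draw $J$ uniformly from $\mathcal J$. The number of disagreements in $J$ is a sum of $d$ independent indicators, and its mean is at most $d/8$. It exceeds $d/4$ with probability at most $e^{-d/32}\le1/b$. Thus $\kappa(X_2^y)\le1/b$, and $x^y(X_2^y)\le\alpha/b$.

\emph{Step 4: The third class.} Now draw $y$ uniformly, and fix $(a,J)$. The event that $a$ and $y$ differ in at most $d/4$ coordinates of $J$ has probability at most $e^{-d/8}\le1/b$. It depends only on the coordinates of $y$ in $J$, so it is independent of the game $c_{y,J}$. Write $t^+=\max\{t,0\}$. By \eqref{eq:open} and (CM),
\[
\E\big[x^y(X_3^y)\big]\le\frac1b\sum_{J\in\mathcal J}\E\Big[\sum_a\big(\varphi_{(a,J)}(c_{y,J})\big)^+\Big].
\]
Every subset $T$ of $\{0,1\}^I\times\{J\}$ has $\kappa(T)\le1/|\mathcal J|$. By ($\alpha$-ST), each inner sum is therefore at most $\alpha/|\mathcal J|$. Hence $\E[x^y(X_3^y)]\le\alpha/b$.

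Adding the three bounds gives $1\le18\alpha/b$. Since $\ln(2^{db}b^d)=O(b\log b)$, for large $n$ we may take $b$ of order $\log n/\log\log n$.
\end{proof}

\section{Proofs in Section~\ref{sec:surplus}}\label{app:surplus}

\begin{proof}[Proof of Theorem~\ref{thm:key}(1)]
Let $\mathcal Q(v)$ be the family of key sets of size $k$. Then
\[
PS_i(f)(v)=\frac{v(N)}k\cdot\frac{f_i(v)}{|\mathcal Q(v)|},
\]
which gives (E) and (A). Let $v\preceq_iw$. Then $\mathcal Q(w)\subseteq\mathcal Q(v)$. Whether a set containing $i$ is a key set depends only on coalitions without $i$, so $f_i(w)=f_i(v)$. Together with $0\le v(N)\le w(N)$, this proves (CM).

A coalition of positive worth meets every key set, so it receives at least $v(N)/k$. If $v$ is nonnegative and balanced, then $v(N)\ge v(S)$ for all $S$. All payoffs are nonnegative, and ($k$-ST) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}(2)]
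Put $K=\lceil k/\varepsilon\rceil$, $M=K^2+1$, and $\gamma=1/k+\varepsilon$. Suppose, to the contrary, that for every game $v$ in the domain and every coalition $R$,
\begin{equation}\label{eq:contra}
v(R)\ge(1-\varepsilon)v(N)>0\quad\Longrightarrow\quad\varphi_R(v)>\gamma\,v(N).
\end{equation}
Replace $\varphi_i(v)$ by the average of $\varphi_{\pi(i)}(\pi v)$ over all permutations $\pi$. This preserves (E), (CM), and \eqref{eq:contra}. We may therefore assume (A).

\emph{Step 1: The players.} Let $G$ be the free product of cyclic groups $\Gamma_1,\dots,\Gamma_K$ of order $M$, with identity $e$. Each $g\in G$ is a unique reduced word. Its letters are non-identity elements of the factors, and adjacent letters come from different factors. Let $|g|$ be the length of this word. Let $G_s$ be the subgroup of words with no letter from $\Gamma_s$.

The potential players are the pairs $p_s(g)=(s,gG_s)$, and $G$ acts on them by left multiplication. For $g\in G$ and $\rho\ge1$, define
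\begin{align*}
A(g)&=\{p_s(g)\mid1\le s\le K\},\\
T_\rho(g)&=\{p_s(gw)\mid1\le s\le K,\ |w|=\rho,\ \text{the last letter of $w$ is in }\Gamma_s\}.
\end{align*}
Each coset $wG_s$ contains exactly one word that is empty or ends with a letter of $\Gamma_s$. Hence $A(g),T_1(g),T_2(g),\dots$ are pairwise disjoint. Put $S(g,\rho)=A(g)\cup T_\rho(g)$, and define
\[
\mathcal S(y)=\{S(g,\rho)\mid g\in G,\ |g^{-1}y|<\rho\le k\},\qquad
\mathcal S_0=\mathcal S(e),\qquad
\mathcal S_s=\bigcup_{h\in\Gamma_s}\mathcal S(h)
\]
for $s=1,\dots,K$. Note that $\mathcal S_0\subseteq\mathcal S_s$. Since $h\mathcal S(y)=\mathcal S(hy)$, the family $\mathcal S_s$ is invariant under $\Gamma_s$.

Every player who appears in these families has the form $p_t(u)$ with $|u|\le2k$. There are at most $K(KM)^{2k}\le K^{9k}\le n$ such players, so we may identify them with members of $N$. Write $i_s=p_s(e)$ and $A=A(e)$.

\emph{Step 2: Two properties of the families.} Fix $s\in\{1,\dots,K\}$.

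(a) \emph{Every member of $\mathcal S_s\setminus\mathcal S_0$ contains $i_s$.} Such a member is $S(g,\rho)$, where $w=g^{-1}$ satisfies $|wh|<\rho\le|w|$ for some $h\in\Gamma_s$. Multiplication by $h$ shortens $w$ only if $w$ ends with the letter $h^{-1}$, and it then shortens $w$ by exactly one. So $|w|=\rho$ and $w$ ends with a letter of $\Gamma_s$. Hence $i_s=p_s(gw)\in T_\rho(g)$.

(b) \emph{Every member of $\mathcal S_s$ omits at most $k-1$ of the $K-1$ players in $A\setminus\{i_s\}$.} Such a member is $S(g,\rho)$ with $g=hu$, $h\in\Gamma_s$, and $|u|\le k-1$. If $t\ne s$ and $u$ has no letter from $\Gamma_t$, then $g\in G_t$. Hence $i_t=p_t(g)\in A(g)$.

\emph{Step 3: The games.} For $s=0,1,\dots,K$ and $R\subseteq N$, let
\[
v_s(R)=\min\{x(R)\mid x\in\mathbb R_+^R,\ x(S)\ge1\text{ for all }S\in\mathcal S_s\text{ with }S\subseteq R\}.
\]
A feasible vector for $R$ restricts to a feasible vector for each subset of $R$. So a minimizer for $R$ lies in the core of the subgame on $R$, and $v_s$ is totally balanced. Moreover, $v_s(R)\ge1$ if $R$ contains a member of $\mathcal S_s$, and $v_s(R)=0$ otherwise.

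Let $s\ge1$. We have $K-1\ge k$, and by (b), any $k$ players of $A\setminus\{i_s\}$ form a key set of $v_s$. Also by (b), paying $1/(K-k)$ to each member of $A\setminus\{i_s\}$ is feasible for $N$. Since $\mathcal S_0\subseteq\mathcal S_s$, both statements hold for $v_0$ as well. Thus all the games lie in the domain of $\varphi$, and
\[
1\le v_s(N)\le\frac{K-1}{K-k}\le\frac1{1-\varepsilon}\le2\qquad(s=0,\dots,K).
\]
In particular, \eqref{eq:contra} applies in $v_s$ to every coalition that contains a member of $\mathcal S_s$. Finally, (a) gives $v_0\preceq_{i_s}v_s$ for $s\ge1$.

\emph{Step 4: The team receives almost nothing.} Fix $s\ge1$. Each $h\in\Gamma_s$ permutes the players who appear in $\mathcal S_s$. Extended by the identity to the rest of $N$, this permutation leaves $v_s$ unchanged. By (A), the $M$ distinct players $p_s(h)$, $h\in\Gamma_s$, receive the same payoff in $v_s$.

The $M-1$ of them other than $i_s$ lie in $T_1(e)$. Their complement in $N$ therefore contains $S(e,2)$, which belongs to $\mathcal S_s$ because $k\ge2$. By \eqref{eq:contra} and (E),
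\[
(M-1)\,\varphi_{i_s}(v_s)<(1-\gamma)\,v_s(N)\le2.
\]
By (CM), $\varphi_{i_s}(v_0)\le2/K^2$. Summing over $s$, the vector $x=\varphi(v_0)$ satisfies
\[
x(A)\le\frac2K\le\varepsilon\le\varepsilon\,v_0(N).
\]

\emph{Step 5: The contradiction.} Let $B$ be the set of players outside $A$ with a positive payoff under $x$. Then $x(B)\ge x(N)-x(A)\ge(1-\varepsilon)v_0(N)$. The sets $T_1(e),\dots,T_k(e)$ are disjoint, so some $\rho\le k$ satisfies $x(B\cap T_\rho(e))\le x(B)/k$. The coalition $R=N\setminus(B\setminus T_\rho(e))$ contains $S(e,\rho)\in\mathcal S_0$, and
\[
x(R)\le v_0(N)-\Big(1-\frac1k\Big)(1-\varepsilon)\,v_0(N)\le\gamma\,v_0(N).
\]
This contradicts \eqref{eq:contra}.

Consequently, for $n\ge K^{9k}$, a solution on $\mathcal V_k$ with (E), (CM), and ($\alpha$-ST) must have $\alpha\ge(1-\varepsilon)/(1/k+\varepsilon)$. This bound tends to $k$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
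The solution $\bar\beta$ is anonymous, and $\bar\beta(v)\in U(v)$ by convexity. On $[0,1]^n$, the function $g_v(r)=\min_{x\in U(v)}r\cdot x$ is a minimum of finitely many linear functions, one for each vertex of $U(v)$. Its gradient is $\bar z^v$ almost everywhere. As in \eqref{eq:diff},
\[
\bar\beta_i(v)=\int_{[0,1]^{n-1}}\big(g_v(1,r_{-i})-g_v(0,r_{-i})\big)\,dr_{-i}.
\]
If $v\preceq_iw$, then $U(w)\subseteq U(v)$, so $g_v\le g_w$. Equality holds when $r_i=0$, since $x_i$ can then be raised without affecting $r\cdot x$. Hence $\bar\beta$ satisfies (CM). By Lemma~\ref{lem:op}, $\Psi(\bar\beta/\lambda)$ satisfies (E), (A), and (CM).

Let $v$ be balanced, with core element $x^*\ge0$. Put $V=v(N)$ and fix $j$. Then $x^*\in U(v^{-j})$, and all worths in $v^{-j}$ are at most $V$. When $r$ is strictly positive, the minimizer $z=\bar z^{v^{-j}}(r)$ therefore has all coordinates at most $V$; otherwise we could truncate it. With $\delta=1/\sqrt n$,
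\[
z(N)=\frac{r\cdot z}\delta+\sum_iz_i\Big(1-\frac{r_i}\delta\Big)\le\frac{r\cdot x^*}\delta+V\sum_i\Big(1-\frac{r_i}\delta\Big)^+.
\]
Integration gives $\bar\beta_N(v^{-j})\le V/(2\delta)+nV\delta/2=\sqrt n\,V$.

Under $\Psi^j(\bar\beta/\lambda)$, player $j$ thus receives at least $V-\sqrt n\,V/\lambda=V/\lambda$, and all other payoffs are nonnegative. A coalition $S\ni j$ receives at least $V/\lambda\ge v(S)/\lambda$. A coalition $S\not\ni j$ receives at least $v^{-j}(S)/\lambda=v(S)/\lambda$. Averaging over $j$ gives ($\lambda$-ST).
\end{proof}

\section{Changing one coalition at a time}\label{app:one}

On the domains of Theorems~\ref{thm:sub}(2) and~\ref{thm:key}(2), (CM) follows from its restriction to pairs of games that differ at a single coalition. It suffices to connect any comparable pair by single changes within the domain.

Let $v\preceq_iw$ be totally balanced games in $\mathcal V_k$. Replace the worths of $v$ by those of $w$ one at a time, in decreasing order of coalition size. An intermediate game $u$ agrees with $w$ on a family $\mathcal U$ that is closed under supersets, and with $v$ elsewhere. If $R\in\mathcal U$, then $u(R)=w(R)$ and $u\le w$, so a core element of the subgame of $w$ on $R$ also serves for $u$. If $R\notin\mathcal U$, the subgames of $u$ and $v$ on $R$ coincide. Every key set of $w$ is a key set of $u$. Hence $u$ lies in the domain.

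For totally balanced $c\preceq_ic'$ in $\Cs$, replace the costs of $c'$ by those of $c$ in the same order. An intermediate game $u$ agrees with $c$ on $\mathcal U$ and satisfies $u\ge c$, so it is totally balanced by the same argument. If $S\cup T\in\mathcal U$, then $u(S\cup T)=c(S\cup T)\le u(S)+u(T)$. Otherwise $u$ agrees with $c'$ on $S$, $T$, and $S\cup T$. Hence $u$ is also subadditive.

\end{document}
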